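\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}

\title{A short proof that the Maker-Breaker domination game is {\sc pspace}-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Maker-Breaker domination game, Dominator and Staller take turns playing the vertices of a graph, and Dominator wins if his vertices form a dominating set. Duch\^ene, Gledel, Parreau and Renault showed that deciding the winner is {\sc pspace}-complete on bipartite graphs and on split graphs. Their proof rests on Schaefer's theorem on general Maker-Breaker games. We give a short proof that starts directly from quantified Boolean formulas. Each variable is encoded by three sets built on a block of four vertices, and the two quantifiers differ by one vertex in one set. No theorem on positional games is assumed, and Schaefer's theorem is obtained along the way.
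\end{abstract}

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C57, 05C69, 68Q17, 91A43

\section{Introduction}

Positional games go back to Hales and Jewett~\cite{HJ} and to Erd\H{o}s and Selfridge~\cite{ES}. In a {\em Maker-Breaker} game, two players take the vertices of a hypergraph in turn. Maker tries to own a whole hyperedge, and Breaker tries to stop her. The {\em Maker-Breaker domination game} of Duch\^ene, Gledel, Parreau and Renault~\cite{DGPR} is the case where the hyperedges are the closed neighborhoods of a graph. The player who wants a whole closed neighborhood is called {\em Staller}. Her opponent, who thus wants a dominating set, is called {\em Dominator}.

The main hardness result of~\cite{DGPR} states that this game is {\sc pspace}-complete on bipartite graphs and on split graphs. Its proof has two stages. The first, which carries most of the difficulty, is Schaefer's theorem~\cite{Sch} that general Maker-Breaker games (the game {\sc pos-cnf}) are {\sc pspace}-complete. The second transfers an arbitrary winning strategy from a hypergraph to a graph, with a discussion of who moves last and an imagination argument. Byskov~\cite{Bys} simplified the first stage. It was later strengthened to hyperedges of size six by Rahman and Watson~\cite{RW}, five by Koepke~\cite{Koe} and four by Galliot~\cite{Gal}, through long case analyses. Oijid~\cite{Oij} deduced from~\cite{RW} that the domination game remains hard when the degree is bounded.

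In this paper, we replace both stages with one reduction from quantified Boolean formulas, whose proof is about as long as the second stage alone. Every variable has a {\em key} vertex, which lies in all the sets attached to later variables and to clauses. If Staller plays out of order, Dominator takes the current key and wins. One case therefore covers all such moves, and no argument about parity, imagined moves or optimal play is needed.

Several ingredients are borrowed. Representing literals by vertices, and enforcing the order of the quantifiers with auxiliary vertices, goes back to Schaefer~\cite{Sch}. Making Breaker choose by threatening to win in two moves is a known device, used for instance in~\cite{Koe}. The incidence graph with repeated clause vertices, the two vertices adjacent to a whole side, and the passage to split graphs come from~\cite{DGPR}. The work closest in aim is Byskov's report~\cite{Bys}. We have not been able to compare its gadgets with ours, so we claim no priority for the hypergraph taken by itself. Our contribution is the complete one-stage proof for the domination game.

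Section~2 fixes the vocabulary. Section~3 contains the reduction and its consequences.

\section{Preliminaries}

A {\em position} is a graph in which some vertices may already belong to Dominator or to Staller. It is a {\em starting position} if none does. The players alternately play an unplayed vertex until none is left. Dominator wins if he then owns a vertex in every closed neighborhood $N[v]$. Otherwise, Staller owns some $N[v]$ entirely and wins.

The {\em outcome} $o(G)$ of a position $G$ tells who has a winning strategy for each choice of the first player. We write $\mathcal D$ if it is Dominator in both cases, $\mathcal S$ if it is Staller in both cases, and $\mathcal N$ if it is whoever starts.

Dominator will use a pairing strategy~\cite{HJ} that he builds during the play. Before any move of Staller, he may {\em pair} two vertices that are unplayed and not yet paired. Whenever Staller plays a vertex whose partner is unplayed, he answers with that partner. Thus Staller never gets both vertices of a pair.

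\begin{definition}
A set of vertices is {\em secured} if it contains a vertex of Dominator or both vertices of a pair.
\end{definition}

At the end of the game, Dominator owns a vertex in every secured set. Hence, once all closed neighborhoods are secured, he wins by answering in the pairs and playing arbitrarily otherwise.

\section{Complexity}

An instance of {\sc qbf} is a formula
$$\Phi=Q_1x_1\cdots Q_nx_n\ (C_1\wedge\cdots\wedge C_m),$$
where $n\geq 1$, each $Q_i$ is $\exists$ or $\forall$, and each clause $C_j$ is a disjunction of literals, which we view as a set of literals. Deciding whether $\Phi$ is true is {\sc pspace}-complete~\cite{SM}. This is the only result that we assume.

Call an assignment of $x_1,\ldots,x_i$ {\em good} if the quantified formula that remains is true, and {\em bad} otherwise. A good assignment of $x_1,\ldots,x_{i-1}$ has a good extension to $x_i$, and both extensions are good if $x_i$ is universal. A bad one has a bad extension, and both extensions are bad if $x_i$ is existential.

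\begin{theorem}[\cite{DGPR}]\label{thm:main}
On bipartite graphs, it is {\sc pspace}-complete to decide the outcome of a position of the Maker-Breaker domination game. Deciding the winner is already {\sc pspace}-hard for starting positions, whichever player is required to start.
\end{theorem}

\begin{proof}
A play has at most as many moves as there are vertices, so a depth-first search of the game tree uses polynomial space. For hardness, let $\Phi$ be an instance of {\sc qbf}.

\medskip\noindent{\bf Construction.}
Each variable $x_i$ gets a {\em block} $B_i=\{x_i,\overline{x}_i,k_i,a_i\}$, made of its two literals, a {\em key} $k_i$ and an auxiliary vertex $a_i$. Let $X$ be the union of the blocks, and let $K_i=\{k_1,\ldots,k_i\}$, with $K_0=\emptyset$. The family $\F$ consists of the {\em clause sets} $K_n\cup C_j$ and, for each $i$, of the three sets of {\em level} $i$:
$$K_i\cup\{a_i,x_i\},\qquad K_i\cup\{a_i,\overline{x}_i\},\qquad
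L_i=\begin{cases}
K_i\cup\{x_i,\overline{x}_i\}&\text{if }Q_i=\exists,\\
K_{i-1}\cup\{x_i,\overline{x}_i\}&\text{if }Q_i=\forall.
\end{cases}$$
The bipartite graph $G$ has $X$ as one side. The other side has two vertices $p$ and $q$ with neighborhood $X$ and, for each $A\in\F$, $2n+2$ vertices with neighborhood $A$, called the {\em copies} of $A$ (see Figure~\ref{fig:block}). This graph is built in polynomial time. We first show that, when Staller starts, Dominator wins on $G$ if and only if $\Phi$ is true.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,thick,inner sep=2pt},
                    c/.style={rectangle,draw,thick,inner sep=3pt}]
\begin{scope}
\node[v,label=above:{$x_i$}] (x) at (0,0) {};
\node[v,label=above:{$k_i$}] (k) at (1.3,0) {};
\node[v,label=above:{$a_i$}] (a) at (2.6,0) {};
\node[v,label=above:{$\overline{x}_i$}] (y) at (3.9,0) {};
\node[c] (s) at (0.3,-1.7) {};
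\node[c,label=below:{$L_i$}] (l) at (1.95,-1.7) {};
\node[c] (t) at (3.6,-1.7) {};
\draw (s)--(x) (s)--(k) (s)--(a) (t)--(y) (t)--(k) (t)--(a) (l)--(x) (l)--(y);
\draw[line width=2pt] (l)--(k);
\node at (1.95,-3) {$Q_i=\exists$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\node[v,label=above:{$x_i$}] (x) at (0,0) {};
\node[v,label=above:{$k_i$}] (k) at (1.3,0) {};
\node[v,label=above:{$a_i$}] (a) at (2.6,0) {};
\node[v,label=above:{$\overline{x}_i$}] (y) at (3.9,0) {};
\node[c] (s) at (0.3,-1.7) {};
\node[c,label=below:{$L_i$}] (l) at (1.95,-1.7) {};
\node[c] (t) at (3.6,-1.7) {};
\draw (s)--(x) (s)--(k) (s)--(a) (t)--(y) (t)--(k) (t)--(a) (l)--(x) (l)--(y);
\node at (1.95,-3) {$Q_i=\forall$};
\end{scope}
\end{tikzpicture}
\caption{The block $B_i$. Each square stands for the copies of one set of level $i$. These copies are also adjacent to $k_1,\ldots,k_{i-1}$.}
\label{fig:block}
\end{figure}

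\medskip\noindent{\bf Strategy of Dominator.}
Suppose that $\Phi$ is true. Dominator pairs $p$ with $q$, which secures $N[u]$ for all $u\in X$. Every other closed neighborhood contains a member of $\F$, so it suffices to secure the members of $\F$.

He proceeds in rounds $i=1,\ldots,n$. When round $i$ begins, it is Staller's turn, no vertex of $B_i,\ldots,B_n$ is played or paired, and the sets of level less than $i$ are secured. Moreover, he has played literals $\ell_1,\ldots,\ell_{i-1}$, one in each earlier block, and making them true gives a good assignment. He answers in the pairs until Staller plays an unpaired vertex $v$. There are three cases.
\begin{enumerate}
\item If $v=k_i$, he plays a literal $\ell_i\in B_i$ that keeps the assignment good.
\item If $x_i$ is universal and $v\in\{x_i,\overline{x}_i\}$, he plays the other literal, and calls it $\ell_i$. The assignment stays good.
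\item Otherwise, he plays $k_i$.
\end{enumerate}
In Case 3, the key $k_i$ secures all clause sets and all sets of level at least $i$, except $L_i$ when $x_i$ is universal. In that event $x_i$ and $\overline{x}_i$ are both unplayed, and he pairs them. All of $\F$ is now secured, so he wins.

In Cases 1 and 2, he pairs the two unplayed vertices of $B_i$. Two sets of level $i$ contain $\ell_i$. The third contains $B_i\setminus\{\ell_i\}$, and hence the new pair. Level $i$ is thus secured and the round ends. If he completes round $n$, his assignment satisfies every clause. Each clause set then contains some $\ell_i$, and again he wins.

\medskip\noindent{\bf Strategy of Staller.}
Suppose that $\Phi$ is false. It suffices for Staller to occupy some $A\in\F$ within $2n+1$ moves, all in $X$. Indeed, at her next turn Dominator owns at most $2n+1$ vertices, so she wins by playing a copy of $A$.

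She proceeds in rounds $i=1,\ldots,n$, each with two moves per player. When round $i$ begins, it is her turn and $B_i,\ldots,B_n$ are unplayed. She owns $K_{i-1}$ and literals $\ell_1,\ldots,\ell_{i-1}$, one in each earlier block, and making them false gives a bad assignment.
\begin{itemize}
\item If $x_i$ is universal, she plays a literal $\ell_i\in B_i$ that keeps the assignment bad. Dominator must answer $\overline{\ell}_i$, or she completes $L_i$. She then plays $k_i$. He must answer $a_i$, or she completes $K_i\cup\{a_i,\ell_i\}$.
\item If $x_i$ is existential, she plays $k_i$ and, after his answer, any unplayed literal $\ell_i\in B_i$. The assignment stays bad. His two moves in this round must be $\overline{\ell}_i$ and $a_i$, in some order, or she completes $L_i$ or $K_i\cup\{a_i,\ell_i\}$ with her next move.
\end{itemize}
So either she completes a member of $\F$ by her move $2i+1$, or the four moves of the round fill $B_i$ and she can go on. After round $n$, her assignment falsifies some clause $C_j$. She owns all the false literals and all the keys, so she has occupied $K_n\cup C_j$ in $2n$ moves, and she wins.

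\medskip\noindent{\bf When Dominator starts.}
Let $G'$ be $G$ together with an isolated vertex. If Dominator starts on $G'$, he must play this vertex, since otherwise Staller wins by playing it. What remains is the game on $G$ with Staller first. Hence he wins if and only if $\Phi$ is true.
\end{proof}

\begin{corollary}[\cite{DGPR}]
Theorem~\ref{thm:main} also holds for split graphs, and therefore for chordal graphs.
\end{corollary}

\begin{proof}
Turn $X$ into a clique, so that $G$ and $G'$ become split graphs. Closed neighborhoods can only grow, so the strategy of Dominator still wins. Those of the vertices outside $X$ do not change, so the strategy of Staller still wins.
\end{proof}

\begin{remark}
Dominator always wins on $G$ when he starts: he plays $k_1$, then pairs $x_1$ with $\overline{x}_1$ and $p$ with $q$. Staller always wins on $G'$ when she starts. Thus $(o(G),o(G'))$ is $(\mathcal D,\mathcal N)$ if $\Phi$ is true and $(\mathcal N,\mathcal S)$ otherwise. In particular, each of the three outcomes is {\sc pspace}-hard to recognize.
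\end{remark}

\begin{remark}
The proof gives two other known results. First, if we forget the vertices outside $X$, the two strategies show that Maker, playing first on the hypergraph $(X,\F)$, wins if and only if $\Phi$ is false. This is Schaefer's theorem~\cite{Sch}, without his bound on the size of the hyperedges. Second, when $\Phi$ is true, Dominator ends with a neighbor of every vertex of $G$, while when $\Phi$ is false and Staller starts, he cannot even dominate $G$. Hence the total domination version of the game is {\sc pspace}-hard on bipartite graphs and on split graphs, as first shown in~\cite{GHIK}.
\end{remark}

\section{Conclusion and perspectives}

The {\sc pspace}-completeness of the Maker-Breaker domination game on bipartite and split graphs follows from that of {\sc qbf} by one construction and two explicit strategies. The proof is short because each key lies in all later sets. For the same reason, it bounds neither the size of these sets nor the degree of the graph, so it does not recover the refinements of~\cite{RW,Koe,Gal,Oij}. It would be interesting to know whether the keys can be replaced by a local device that gives bounded degree with an equally short proof.

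\begin{thebibliography}{99}

\bibitem{Bys}
J.~M. Byskov.
Maker-Maker and Maker-Breaker games are PSPACE-complete.
{\em BRICS Report Series}, 11(14), 2004.

\bibitem{DGPR}
E.~Duch\^ene, V.~Gledel, A.~Parreau and G.~Renault.
Maker-Breaker domination game.
{\em Discrete Mathematics}, 343(9):111955, 2020. arXiv:1807.09479.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
{\em Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{Gal}
F.~Galliot.
4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete.
arXiv:2509.13819, 2025.

\bibitem{GHIK}
V.~Gledel, M.~A. Henning, V.~Ir\v{s}i\v{c} and S.~Klav\v{z}ar.
Maker-Breaker total domination game.
arXiv:1902.00204, 2019.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
{\em Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem{Koe}
F.~Koepke.
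Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete.
{\em Electronic Journal of Combinatorics}, 32(4):P4.41, 2025.

\bibitem{Oij}
N.~Oijid.
Bounded degree QBF and positional games.
arXiv:2411.10093, 2024.

\bibitem{RW}
M.~L. Rahman and T.~Watson.
6-uniform Maker-Breaker game is PSPACE-complete.
In {\em Proceedings of STACS}, 2021. Also ECCC Report TR20-097.

\bibitem{Sch}
T.~J. Schaefer.
On the complexity of some two-person perfect-information games.
{\em Journal of Computer and System Sciences}, 16:185--225, 1978.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In {\em Proceedings of the 5th ACM Symposium on Theory of Computing}, pages 1--9, 1973.

\end{thebibliography}

\end{document}
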